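\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title{The space of sections of a generic smooth map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic smooth map $f:X\to Y$ of closed manifolds of any dimensions, the weak homotopy type of the space of continuous sections of $f$ is computed by a finite alternation of homotopy limits and colimits. The source may also have a boundary on which $f$ has no critical points. We prove that sections over every open set are computed by the regular parts of the fibers if and only if $f$ has no indefinite cusp. Over $[0,1]$ or $S^1$ this gives all homotopy groups for every generic $f$, extending a theorem of Carlsson and Filippenko about $\pi_0$ for submersions. The homotopy type of the space of evasion paths in a smoothed mobile sensor network is obtained as an application.
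\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth map $f:X\to Y$ of compact manifolds has a space $\G f$ of continuous sections, with the compact-open topology. Classical obstruction theory describes this space when $f$ is a fiber bundle. This paper describes it when $f$ is generic.

Carlsson and Filippenko \cite[Thm.~1.1]{CF} determined $\pi_0(\G f)$ when $Y$ is $[0,1]$ or $S^1$ and $f$ is \emph{tame}: $f$ has no critical points, and those of its restriction to the boundary are isolated and lie in different fibers. They proposed \cite[Rmk.~1.3]{CF} a theory for generic maps that would include higher homotopy groups, interior critical points, a formulation by sheaves, and $\dim Y>1$. With Mackey \cite{CFM}, they later compared $\G f$ with the homotopy limit of the preimages of the simplices of $Y$, and showed that the comparison is a bijection on $\pi_0$ for a class of maps to the interval containing the tame ones. Here we carry out all four extensions.

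The setting is the following. Let $X$ be a compact $n$-manifold, possibly with boundary, let $Y$ be a closed $p$-manifold with $p\ge1$, and put $m=n-p$. We assume $m\ge0$, since otherwise there are no sections. We consider maps whose critical set $\Sigma$ misses $\partial X$. This condition is empty if $X$ is closed, is generic if $p=1$, and holds for submersions. Among these maps, the \emph{generic} ones (Definition~\ref{dfn:generic}) include an open dense set. The {\bf regular locus} is
$$R=X\sm(\Sigma\cup\partial X).$$
For $V\subset X$ and $A\subset Y$ we write $V_A=V\cap f^{-1}(A)$.

A generic map is homeomorphic to a simplicial map $K\to L$. For a simplex $\tau$ of $K$, let $K^\tau$ be the subcomplex of $\lk\tau$ consisting of the simplices whose images are disjoint from $f(\tau)$. Then $f$ restricts to
$$f^\tau:K^\tau\to\lk f(\tau),$$
a simplicial map whose target has dimension less than $p$. Finally, an {\bf indefinite cusp} is a point near which $f$ has the form
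$$(u,t,v,z)\mapsto(u,\ t^3+u_1t+|v|^2-|z|^2)$$
with $u\in\R^{p-1}$, $t\in\R$, $v\in\R^a$, $z\in\R^b$ and $a,b\ge1$.

The main theorem combines Theorems~\ref{thm:simplicial} and~\ref{thm:generic}. Its homotopy limits are indexed by the nonempty closed simplices $\sigma$ of $L$, ordered by inclusion.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be generic.
\begin{enumerate}
\item There is a diagram of spaces $Z_\sigma$ with weak equivalences
$$\G f\simeq\holim_{\sigma}Z_\sigma,\qquad Z_\sigma\simeq\hocolim_{f(\tau)=\sigma}\G f^\tau .$$
The whole recursion, including its maps, is given by $2p+3$ homotopy Kan extensions along inclusions of explicit finite posets. This holds for every simplicial map of finite complexes.
\item The space $R_\sigma$ is weakly equivalent to the regular part $R_y$ of the fiber over any interior point $y$ of $\sigma$, and $\G(f|_R)\simeq\holim_\sigma R_\sigma$.
\item The inclusion of the sections of $f|_R$ into those of $f$ is a weak equivalence over every open subset of $Y$ if and only if $f$ has no indefinite cusp. In that case
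$$\G f\simeq\holim_\sigma R_\sigma .$$
This applies if $p=1$, if $n\le p+1$, or if all critical points are folds.
\item If all critical points are folds or cusps and $m\ge3$, then the inclusion $\G(f|_R)\to\G f$ is $(2n-3p-3)$-connected. At an indefinite cusp of a map to a surface, the inclusion of germs has exactly this connectivity.
\end{enumerate}
\end{thm}

Over $[0,1]$ or $S^1$ less than genericity is needed. Theorem~\ref{thm:curve} allows nondegenerate interior critical points and arbitrary boundary tangencies with finitely many critical values, so it covers all tame functions. It gives
\begin{equation}\label{eq:zigzag}
\G f\simeq\holim\big(R_{t_0}\hookrightarrow R_{[t_0,t_1]}\hookleftarrow R_{t_1}\hookrightarrow\cdots\hookleftarrow R_{t_N}\big),
\end{equation}
where the $t_i$ include all critical values, and $t_N=t_0$ for the circle.

\begin{rmk}
The critical points must be deleted in \eqref{eq:zigzag}. Let $f$ be the Morse function with one saddle on a pair-of-pants surface. The regular part of the singular fiber is two open arcs, so $\G f$ has two weakly contractible components. The zigzag of full preimages used in \cite{CF,CFM} has a homotopy limit with infinitely many components, indexed by double cosets of cyclic subgroups in a free group of rank two.

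Over a surface, a generic map has only folds and cusps. Theorem~\ref{thm:main} therefore gives $\pi_0\G f\cong\pi_0\holim R_\sigma$ for every $n\ne4$. For $n=4$, an indefinite cusp carries infinitely many homotopy classes of germs of sections that cannot be moved off the cusp point (Proposition~\ref{prp:cusp}). Hillman and Pedrotti \cite{HP} describe similar nonsmoothable sections at Lefschetz singularities, which are not generic.
\end{rmk}

\begin{rmk}
Two questions are left open.
\begin{enumerate}
\item For $p\ge2$ the critical set can meet $\partial X$ in a stable way. Theorem~\ref{thm:main}(i) applies to such a map whenever it is triangulable, but we do not prove that triangulability is generic there.
\item Does the bound in Theorem~\ref{thm:main}(iv) hold for all generic maps? The inequality $2n\ge3p+3$ is Haefliger's metastable range for embeddings.
\end{enumerate}
\end{rmk}

The closest combinatorial results concern special bases. Sections over one closed simplex are the generalized homotopy links of Douteau and Waas \cite{DW}, who identify them with simplicial links. Sections of real-valued functions are studied by Trygsland \cite{Tr} and by Vaupel, Hermansen and Trygsland \cite{VHT}, with the aim of recovering the total space.

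{\bf Evasion problems:} An intruder avoiding a network of moving sensors is a section of the projection from the uncovered region to time. In \S\ref{sec:evasion} we obtain the homotopy type of the space of such sections, also when the sensors depend on several parameters.

\section{Sheaves of sections}

Throughout, ``equivalence'' means weak homotopy equivalence, spaces are identified with their singular complexes, and homotopy limits and colimits are those of \cite{BK}. To begin with, $f:X\to Y$ is any continuous map of locally compact separable metrizable spaces.

\begin{dfn}
For $U\subset Y$ locally closed and $V\subset X$ open, let $\G(U,V)$ be the Kan complex whose $k$-simplices are the continuous maps $s:\Delta^k\times U\to V$ with $f(s(d,y))=y$. The {\bf space of germs} at $y$ is
$$\G_y(V)=\colim_{U\ni y}\G(U,V),$$
the colimit over open neighborhoods of $y$.
\end{dfn}

Thus $\G f=\G(Y,X)$. Since simplices are compact, $\G_y(V)$ consists of the germs in $\G_y(X)$ with $s(\Delta^k\times\{y\})\subset V$. In particular, it depends only on $V_y$.

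\subsection{Local constructions}

Sections always form a sheaf up to homotopy. This is the flexibility of continuous sections in the sense of Gromov \cite{Gr}, and the proof is the partition of unity argument of Segal \cite[\S4]{Se}.

\begin{lem}\label{lem:descent}
Let $\{U_i\}$ be an open cover of $U$, and put $U_S=\bigcap_{i\in S}U_i$ for finite nonempty sets $S$ of indices. Then $\G(U,V)\to\holim_S\G(U_S,V)$ is an equivalence.
\end{lem}
\begin{proof}
A $k$-simplex of the homotopy limit is a collection of maps $s_S:\Delta^k\times\Delta^S\times U_S\to V$ over $Y$ such that $s_S=s_{S'}$ on $\Delta^k\times\Delta^S\times U_{S'}$ whenever $S\subset S'$. Choose a locally finite partition of unity $\lambda=(\lambda_i)$ with $\supp\lambda_i\subset U_i$, let $S(y)=\{i\mid y\in\supp\lambda_i\}$, and set
$$s^t_S(d,e,y)=s_{S\cup S(y)}\big(d,(1-t)e+t\lambda(y),y\big).$$
This is continuous because $S(y')\subset S(y)$ for $y'$ near $y$. It is a deformation retraction onto the collections independent of $e$, which form $\G(U,V)$.
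\end{proof}

Empty intersections contribute nothing to this homotopy limit. We call a presheaf of Kan complexes with the property in the lemma a {\bf sheaf}.

\begin{lem}\label{lem:rules}\text{}
\begin{enumerate}
\item If $J$ is a contractible manifold, then for the map $\mathrm{id}_J\times f$, evaluation at a point of $J$ is an equivalence $\G(J\times U,J\times V)\to\G(U,V)$.
\item Let $U=U'\cup U''$ be an open cover. Suppose that $V_{U''}\to U''$ is the product of some map with the identity of an interval, and that $U'\cap U''$ corresponds to a nonempty subinterval. Then $\G(U,V)\to\G(U',V)$ is an equivalence.
\item A map of sheaves on a manifold that is an equivalence on all stalks is an equivalence on all open sets.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the source is $\Map(J,\G(U,V))$. In (ii), the map is a homotopy base change of $\G(U'',V)\to\G(U'\cap U'',V)$ by Lemma~\ref{lem:descent}, and (i) applies. Part (iii) holds because manifolds are paracompact and have finite covering dimension \cite[Thm.~7.2.3.6, Cor.~7.2.1.17]{HTT}.
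\end{proof}

Germs can also be decomposed along open covers of $X$, this time as a colimit.

\begin{lem}\label{lem:codescent}
Let $i\mapsto V^i$ be an order-preserving family of open subsets of $V$, indexed by a finite poset. Suppose that $\{i\mid x\in V^i\}$ has a least element for each $x\in V_y$. Then $\hocolim_i\G_y(V^i)\to\G_y(V)$ is an equivalence. In particular, $\G_y$ takes a union of two open sets to a homotopy pushout.
\end{lem}
\begin{proof}
Let $T_U(V)$ be the topological space of sections $s:U\to X$ with $s(y)\in V$. The $T_U(V^i)$ are open in $T_U(V)$, and the indices of those containing a given point form a contractible poset. Under this condition $\hocolim_iT_U(V^i)\simeq T_U(V)$ by the Seifert--van Kampen theorem \cite[Thm.~A.3.1]{HA}. Now take the filtered colimit of singular complexes over $U$.
\end{proof}

For the rest of the section $f$ is a smooth map of manifolds, not necessarily compact, and $\partial Y=\emptyset$.

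\begin{lem}\label{lem:submersion}
If $f$ is a submersion on $V$, then inclusion and evaluation are equivalences
$$\G_y(V)\longleftarrow\G_y(V\sm\partial X)\longrightarrow V_y\sm\partial X.$$
\end{lem}
\begin{proof}
Let $\rho$ be a tubular neighborhood retraction onto $F=V_y\sm\partial X$. Then $(f,\rho)$ identifies a neighborhood of $F$ with a neighborhood of $\{y\}\times F$ in $Y\times F$. Hence $\G_y(V\sm\partial X)=\colim_U\Map(U,F)\simeq F$.

For the left map, extend $f$ slightly past $\partial X$. Each boundary point of $V$ has a chart in which $f$ is linear and $X=\{h\ge0\}$, with $dh(\xi)>0$ for a constant vector $\xi$. Suppose first that $V$ lies in such a chart. Given a compact family of germs $s$, put
$$s_t(d,y')=s\big(d,y'-tf(\xi)\big)+t\xi .$$
For small $t\ge0$ these are germs of sections in $V$, and they miss $\partial X$ if $t>0$. So the relative homotopy groups vanish. The claim thus holds for all open subsets of such charts, and trivially for open sets missing $\partial X$. It extends to finite unions by induction and Lemma~\ref{lem:codescent}, and to arbitrary unions by compactness.
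\end{proof}

\begin{dfn}
A point $x\in X_y$ is {\bf removable} if $\G_y(V\sm x)\to\G_y(V)$ is an equivalence for every open neighborhood $V$ of $x$.
\end{dfn}

By Lemma~\ref{lem:codescent}, enlarging $V_y$ changes this map by a homotopy cobase change. It therefore suffices to check neighborhoods $V$ whose fibers $V_y$ form a basis at $x$ in $X_y$. In particular, removability depends only on the germ of $f$ at $x$ up to homeomorphism.

\begin{lem}\label{lem:removal}
Suppose that $\Sigma\cap\partial X=\emptyset$ and that every $\Sigma_y$ is finite.
\begin{enumerate}
\item For $x\in\Sigma_y$ choose an open neighborhood $V^x$ with $V^x_y\sm x\subset R$. Then $\G_y(X)$ is the homotopy pushout of
$$\G_y(R)\longleftarrow\bigsqcup_x\G_y(V^x\sm x)\longrightarrow\bigsqcup_x\G_y(V^x).$$
\item If $U$ is open and all critical points in $V_U$ are removable, then $\G(U,V\cap R)\to\G(U,V)$ is an equivalence.
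\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:submersion} gives $\G_y(V\cap R)\simeq\G_y(V\sm\Sigma)$. For (i), adjoin the $V^x$ to $X\sm\Sigma$ one at a time, using Lemma~\ref{lem:codescent}. For (ii), restoring the critical points of a fiber one at a time shows that the map is an equivalence on stalks, and Lemma~\ref{lem:rules}(iii) applies.
\end{proof}

\subsection{Simplicial discretization}

Let $L$ be a finite triangulation of $Y$. We write $\sigma^\circ$ for the interior of a simplex, and $\st\sigma$ for the union of the open simplices having $\sigma$ as a face. The space $\holim_\sigma R_\sigma$ consists of the maps $Y\to R$ sending each $\sigma$ into $R_\sigma$. It contains $\G(Y,R)$, and this inclusion is the comparison map of \cite{CFM} for $f|_R$.

\begin{prp}\label{prp:discretization}
Suppose that $R$ is a trivial bundle over each $\sigma^\circ$, and that $\G(\st\sigma,R)\to\G_y(R)$ is an equivalence for $y\in\sigma^\circ$. Then $R_y\to R_\sigma$ and $\G(Y,R)\to\holim_\sigma R_\sigma$ are equivalences.
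\end{prp}
\begin{proof}
Since $f|_R$ is a submersion, $R_\sigma$ is a topological manifold with boundary. Its interior is $R_{\sigma^\circ}\cong\sigma^\circ\times R_y$, which proves the first claim.

Let $E_\sigma$ be the realization of $\hocolim_{\rho\subset\sigma}\G(\st\rho,R)$. The natural map $E_\sigma\to\G(\st\sigma,R)$ is an equivalence, since $\sigma$ is terminal. The space $E_\sigma$ is assembled from pieces $\G(\st\rho_0,R)\times\Delta$, where $\Delta$ is the simplex spanned by the barycenters of a chain $\rho_0\subset\dots\subset\rho_k\subset\sigma$. As $\Delta\subset\sigma\cap\st\rho_0$, evaluation defines a natural map $E_\sigma\to R_\sigma$. On the piece indexed by $\sigma$ alone, this is evaluation at the barycenter. So it is an equivalence, by the hypothesis, Lemma~\ref{lem:submersion} and the first claim.

Restricting global sections gives compatible maps $\G(Y,R)\times\sigma\to E_\sigma$, that is, a map $\G(Y,R)\to\holim E_\sigma$. Its composite to $\holim\G(\st\sigma,R)$ is the equivalence of Lemma~\ref{lem:descent} for the cover by stars of vertices. Its composite to $\holim R_\sigma$ is the comparison map.
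\end{proof}

\section{The space of sections of a simplicial map}

In this section $f:X\to Y$ is the realization of an arbitrary simplicial map $K\to L$ of finite complexes, and $p=\dim L$.

\subsection{Sections over a star}

For a complex $M$, let $CM$ be the cone of nonnegative vectors, indexed by the vertices, whose support is empty or a simplex. Fix a nonempty $\sigma\in L$ and $y\in\sigma^\circ$. Rescale the barycentric coordinates on $\st\sigma$ so that those belonging to $\sigma$ have sum $1$. This identifies $\st\sigma$ with $\sigma^\circ\times C\lk\sigma$.

Rescale in the same way upstairs. A point over $(y',c)$ then splits into its coordinates at vertices over $\sigma$, which form a point $u\in X_{y'}$, and the vector $w$ of remaining coordinates. We identify $X_{y'}$ with $X_y$ by multiplying the coordinates over each vertex of $\sigma$ by a common positive factor. Thus
\begin{equation}\label{eq:coordinates}
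\begin{gathered}
X_{\st\sigma}=\{(y',u,w)\mid y'\in\sigma^\circ,\ u\in X_y,\ \supp u\cup\supp w\in K\},\\
f(y',u,w)=(y',f_*w),
\end{gathered}
\end{equation}
where $f_*$ is linear and preserves the sum $|w|$ of the coordinates. Changing $y'$ and multiplying $w$ by a positive number both preserve open simplices.

\begin{lem}\label{lem:star}
Let $V\subset X$ be open and a union of open simplices. Then $V$ is a trivial bundle over $\sigma^\circ$, and $\G(\st\sigma,V)\to\G_y(V)$ is an equivalence.
\end{lem}
\begin{proof}
Triviality is visible in \eqref{eq:coordinates}. The point $y$ has a basis of neighborhoods $J\times\{|c|<\epsilon\}$ with $J\subset\sigma^\circ$ convex. By Lemma~\ref{lem:rules}(i), restriction from $\st\sigma$ to such a neighborhood is equivalent to restriction from $\{y\}\times C\lk\sigma$ to $\{y\}\times\{|c|<\epsilon\}$. Over $\{c\ne0\}$ the map is a product with the interval $(0,\infty)$, so Lemma~\ref{lem:rules}(ii) applies.
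\end{proof}

The next lemma says that a section confined to the star of a simplex mapping onto $\sigma$ extends across $\sigma^\circ$, uniquely up to homotopy.

\begin{lem}\label{lem:extension}
If $f(\tau)=\sigma$, then $\G(\st\sigma,\st\tau)\to\G(\st\sigma\sm\sigma^\circ,\st\tau)$ is an equivalence. Both spaces are equivalent to $\G f^\tau$, naturally in $\tau$.
\end{lem}
\begin{proof}
In \eqref{eq:coordinates}, $\st\tau$ is defined by $\supp u\supset\tau$. Move $u$ linearly to a fixed point of $\tau^\circ\cap X_y$. This shows that forgetting $u$ is a fiberwise homotopy equivalence $\st\tau\to\sigma^\circ\times CK^\tau$ over $\st\sigma$. It is natural in $\tau$. Since $|f_*w|=|w|$, a family of sections of $\sigma^\circ\times CK^\tau$ over $\{c\ne0\}$ has exactly one continuous extension over $\st\sigma$. By Lemma~\ref{lem:rules}(i), the space of these sections is equivalent to the space of sections over $\{y\}\times\{|c|=1\}$, which is $\G f^\tau$.
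\end{proof}

\subsection{The homotopy type}

We now allow the empty simplex, which has dimension $-1$ and whose star is the whole space. Let $D$ be the finite set of pairs $(\sigma,\tau)\in L\times K$ with $f(\tau)\subset\sigma$. Order it by $(\sigma,\tau)\le(\sigma',\tau')$ if $\sigma\subset\sigma'$ and $\tau\supset\tau'$. Then
$$G(\sigma,\tau)=\G(\st\sigma,\st\tau)$$
is a diagram on $D$ with $G(\emptyset,\emptyset)=\G f$. Put $Z_\sigma=G(\sigma,\emptyset)$.

\begin{prp}\label{prp:recursion}
The following natural maps are equivalences:
\begin{align}
\hocolim_{\tau'\supset\tau,\ f(\tau')=\sigma}G(\sigma,\tau')&\longrightarrow G(\sigma,\tau)&&\text{if }\sigma\ne\emptyset,\label{eq:colim}\\
G(\sigma,\tau)&\longrightarrow\holim_{\sigma'\supsetneq\sigma}G(\sigma',\tau)&&\text{if }f(\tau)=\sigma.\label{eq:lim}
\end{align}
\end{prp}
\begin{proof}
For \eqref{eq:colim}, pass to germs at $y\in\sigma^\circ$ by Lemma~\ref{lem:star}. A point of $(\st\tau)_y$ lies in the interior of one of the indexing simplices, and that simplex is the least index whose star contains the point. So Lemma~\ref{lem:codescent} applies.

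For \eqref{eq:lim}, cover $\st\sigma\sm\sigma^\circ$ by the sets $\st(\sigma\cup v)$, where $v$ runs over the vertices of $\lk\sigma$. Apply Lemma~\ref{lem:descent}, together with Lemma~\ref{lem:extension} if $\sigma\ne\emptyset$.
\end{proof}

These two properties determine $G$. To see this, set
$$D_k=\{(\sigma,\tau)\in D\mid\dim\sigma\ge k\},\qquad D_k'=D_{k+1}\cup\{(f(\tau),\tau)\mid\dim f(\tau)=k\}.$$
These subposets form a chain of $2p+3$ inclusions
$$\emptyset=D_{p+1}\subset D'_p\subset D_p\subset\dots\subset D'_0\subset D_0\subset D'_{-1}=D.$$

\begin{thm}\label{thm:simplicial}
Start with the empty diagram. Take its homotopy right Kan extension along each inclusion $D_{k+1}\subset D_k'$ and its homotopy left Kan extension along each inclusion $D_k'\subset D_k$, in turn. The resulting diagram is equivalent to $G$, so its value at $(\emptyset,\emptyset)$ is $\G f$. Moreover,
$$\G f\simeq\holim_{\sigma\ne\emptyset}Z_\sigma\qquad\text{and}\qquad Z_\sigma\simeq\G_y(X)\simeq\hocolim_{f(\tau)=\sigma}\G f^\tau\quad\text{for }y\in\sigma^\circ .$$
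\end{thm}
\begin{proof}
Let $(\sigma,\tau)\in D_k'\sm D_{k+1}$. The elements of $D_{k+1}$ above it form the product of $\{\sigma'\supsetneq\sigma\}$ and $\{\tau'\subset\tau\}$, and $\tau$ is least in the second factor. So the map from $G(\sigma,\tau)$ to the value of the right Kan extension of $G|_{D_{k+1}}$ is \eqref{eq:lim}.

Let $(\sigma,\tau)\in D_k\sm D_k'$. The elements of $D_k'$ below it are exactly those indexing \eqref{eq:colim}. So $G|_{D_k}$ is the left Kan extension of $G|_{D_k'}$.

Homotopy Kan extensions preserve objectwise equivalences, and the first claim follows by induction. The displayed formulas are the case $\tau=\emptyset$ of Proposition~\ref{prp:recursion}, combined with Lemmas~\ref{lem:star} and~\ref{lem:extension}.
\end{proof}

\section{The space of sections of a generic map}

We return to the smooth setting of the introduction. In view of Lemma~\ref{lem:removal}, the task is to decide when all critical points are removable.

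\subsection{Generic maps}

At a point where $df$ has rank $p-1$, the Hessian is a quadratic form on the $(m+1)$-dimensional kernel, defined up to a nonzero scalar. Let $\mathcal I$ be the set of $(p+1)$-jets of rank $p-1$ whose Hessian has nullity one and takes both signs. The set $\mathcal I$ and the Thom--Boardman strata \cite{Bo} are semialgebraic and invariant under changes of coordinates. Fix a finite invariant Whitney stratification of the jet space in which each of them is a union of strata.

\begin{dfn}\label{dfn:generic}
A smooth map $f:X\to Y$ with $\Sigma\cap\partial X=\emptyset$ is {\bf generic} if
\begin{itemize}
\item $f$ is homeomorphic to a simplicial map of finite complexes,
\item every fiber contains finitely many critical points,
\item the jet $j^{p+1}f$ is transverse to the stratification above.
\end{itemize}
\end{dfn}

\begin{prp}\label{prp:generic}
Generic maps contain an open dense subset of the space of smooth maps with $\Sigma\cap\partial X=\emptyset$.
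\end{prp}
\begin{proof}
The third condition is open and dense by Thom transversality and Whitney regularity. For the others we use two known theorems. The first is Mather's \cite[Ch.~I \S3, Ch.~IV]{GWPL}: if $N$ is closed, then an open dense set of maps $g:N\to Y$ have finitely many critical points in each fiber and admit a Thom stratification. Here $\Sigma(g)$ is a union of strata, and the other strata are the sets $g^{-1}(S)\sm\Sigma(g)$ for strata $S$ of $Y$. The second is Shiota's theorem \cite{Sh} that proper Thom stratified maps are triangulable; see also \cite{Ve}. This settles the case of closed $X$.

In general, let $N$ be the disjoint union of the double of $X$ and a copy of $\partial X$. Consider the maps $f$ for which some $g$ in Mather's set agrees with $f$ near $\Sigma$ on the first summand and with $f|_{\partial X}$ on the second. Since $\Sigma$ and $\partial X$ are disjoint, cutoff functions transfer small perturbations from $f$ to $g$ and back. So these maps form an open dense set.

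Stratify $X$ by the strata of $g$ in $\Sigma$ and in $\partial X$, together with the sets $R_S$. Near $\Sigma$ and within $\partial X$, the Whitney and Thom conditions are inherited from $g$. Away from $\Sigma$, the map $f$ extends past $\partial X$ as a submersion, so the full preimages of the strata $S$ satisfy these conditions. They persist when the lower stratum is replaced by a submanifold of it, such as a stratum of $\partial X$. Thus $f$ is Thom stratified.
\end{proof}

We record some standard consequences of transversality. At a point of rank $p-1$ whose Hessian has nullity at most one, Morin's theorem \cite{Mo} identifies $f$ with the product of an identity map and the projection
\begin{equation}\label{eq:morin}
\{(\lambda,t,v,z)\in\R^k\times\R\times\R^a\times\R^b\mid P_\lambda(t)+|v|^2=|z|^2\}\longrightarrow\R^k,
\end{equation}
where $a+b=m$ and $P_\lambda(t)=t^{k+1}+\lambda_{k-1}t^{k-1}+\dots+\lambda_0$. This is a {\bf fold} if $k=1$ and a {\bf cusp} if $k=2$. For $k\ge2$ we call it a {\bf definite} Morin singularity if $ab=0$ and an {\bf indefinite} one otherwise. The critical points of \eqref{eq:morin} have $v=z=0$ and $t$ a multiple root. A root of multiplicity $j+1$ gives the model with $j$ in place of $k$ and the same pair $\{a,b\}$.

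Folds are dense in $\Sigma$, the cusps form a $(p-2)$-manifold, and the remaining critical points form a set of dimension at most $p-3$. Finally, a point whose jet lies in the closure of $\mathcal I$ is a limit of points whose jets lie in $\mathcal I$, because transverse preimages of Whitney strata respect closures.

\begin{lem}\label{lem:adjacent}
Let $f$ be generic and $m\ge2$. A critical point that is neither a fold nor a definite Morin singularity is a limit of indefinite cusps.
\end{lem}
\begin{proof}
Points with jets in $\mathcal I$ are the indefinite Morin singularities, and these are limits of indefinite cusps by \eqref{eq:morin}. It remains to perturb every singular jet not covered by Morin's theorem into $\mathcal I$.

Suppose the rank is $p-1$ and the Hessian has signature $(a,b)$ with $a+b\le m-1$. Then $\max(a,1)+\max(b,1)\le m$, so the Hessian is a limit of indefinite forms of nullity one.

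Otherwise, perturb the jet to have rank $p-2$. The unit covectors $\theta$ of the cokernel give a circle of quadratic forms $q_\theta$ on the $(m+2)$-dimensional kernel, with $q_{-\theta}=-q_\theta$. The two sets on which the positive, respectively negative, index exceeds $(m+2)/2$ are open, disjoint, and exchanged by $\theta\mapsto-\theta$. They cannot cover the circle, so some $q_\theta$ has both indices at most $(m+2)/2\le m$. Perturb it to be nondegenerate with both indices at least $2$. To the other cokernel component of the jet, add a small linear form $\ell$ whose kernel is the $q_\theta$-orthogonal complement of a nonzero null vector. The new jet has rank $p-1$, and its Hessian $q_\theta|_{\ker\ell}$ is indefinite of nullity one.
\end{proof}

\begin{lem}\label{lem:subcomplex}
In any triangulation of a generic map, the germs of $f$ at the points of an open simplex are all homeomorphic. The sets $\partial X$ and $\Sigma$ are subcomplexes, and $f$ is injective on each simplex of $\Sigma$.
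\end{lem}
\begin{proof}
For the first claim, translate $y'$ and $u$ in \eqref{eq:coordinates}. The boundary is topologically defined, so it is a subcomplex. At a fold, either $f$ is not open or the fiber is a cone on a product of two spheres, which is not a manifold. Since folds are dense in $\Sigma$, it follows that $\Sigma$ is the set of interior points near which $f$ is not homeomorphic to a linear projection. So it too is a subcomplex. Injectivity follows from the finiteness of $\Sigma_y$.
\end{proof}

\subsection{Folds and definite Morin singularities}

Solving for $\lambda_0$ identifies the source of \eqref{eq:morin} with a Euclidean space $E$. The map is then equivariant for linear actions of $\R_{>0}$ with positive weights. In this subsection and the next, $R$ denotes the regular locus of this model.

\begin{lem}\label{lem:homogeneous}
Suppose that the nonzero critical points of \eqref{eq:morin} are removable. For every ball $V$ about $0$, the map $\G_0(V\sm0)\to\G_0(V)$ is equivalent to the restriction
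\begin{equation}\label{eq:restriction}
\G(\R^k,R)\longrightarrow\G(\R^k\sm0,R).
\end{equation}
Multiplying the model by an identity map does not change this map of germs up to equivalence.
\end{lem}
\begin{proof}
The group acts on sections by $(h\cdot s)(\lambda)=h\cdot s(h^{-1}\cdot\lambda)$. As $h$ decreases from $1$, it preserves $\G_0(V)$ and $\G_0(E\sm0)$ and moves any compact family of germs into $\G_0(V)$. We may therefore replace $V$ by $E$. By Lemma~\ref{lem:rules}(ii), the map in question becomes $\G(\R^k,R)\to\G(\R^k,E)$. Also
$$\G(\R^k\sm0,R)\simeq\G(\R^k\sm0,E)\simeq\G(S^{k-1},E)$$
by Lemmas~\ref{lem:removal}(ii) and~\ref{lem:rules}(i).

It remains to show that $\G(\R^k,E)\to\G(S^{k-1},E)$ is an equivalence. This is the Alexander trick. Define $r(\lambda)\ge0$ by $\lambda\in r(\lambda)\cdot S^{k-1}$, and for $\epsilon\in[0,1]$ put
$$s_\epsilon(\lambda)=h\cdot s(h^{-1}\cdot\lambda),\qquad h=\epsilon+(1-\epsilon)r(\lambda),\qquad s_0(0)=0.$$
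This is continuous at $(\epsilon,\lambda)=(0,0)$, because $h\to0$ there while $h^{-1}\cdot\lambda$ stays bounded. It deforms $s$ to the equivariant extension of $s|_{S^{k-1}}$. The last assertion is Lemma~\ref{lem:rules}(i).
\end{proof}

\begin{prp}\label{prp:definite}
Folds are removable. For $m\ge1$, so are definite Morin singularities.
\end{prp}
\begin{proof}
Write a fold as $(v,z)\mapsto|v|^2-|z|^2$ on $\R^i\times\R^j$. On $R$, the direction $v/|v|$ is defined over $[0,\infty)$ and $z/|z|$ is defined over $(-\infty,0]$. Together they identify both $\G(\R,R)\simeq R_0$ and $\G(\R\sm0,R)\simeq R_1\times R_{-1}$ with $S^{i-1}\times S^{j-1}$, compatibly. Here $S^{-1}=\emptyset$. So \eqref{eq:restriction} is an equivalence.

For definite singularities we induct on $k\ge2$, so that Lemma~\ref{lem:homogeneous} applies. The equation is $Q_\lambda(t)=|z|^2$, with $z\in\R^m$ and $Q_\lambda=\pm P_\lambda$. Let $R^+$ and $R^-$ be the subsets of $R$ on which $Q_\lambda>0$ on $(t,\infty)$, respectively on $(-\infty,t)$. They are invariant. They are also open, since at a point of $R$ either $Q_\lambda(t)>0$ or $t$ is a simple root. We claim that
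\begin{equation}\label{eq:split}
\G(\R^k\sm0,R)=\G(\R^k\sm0,R^+)\sqcup\G(\R^k\sm0,R^-).
\end{equation}

Take a section and a parameter $\lambda$ off the $\lambda_0$-axis. For $c\ge0$, let $t(c)$ be the $t$-coordinate of the section over the polynomial $Q_\lambda-c$. Then $Q_\lambda(t(c))\ge c$. Hence $t(c)$ tends to one end of $\R$, and $Q_\lambda>0$ between $t(0)$ and that end. The end is locally constant in $\lambda$ and in families of sections. It is constant, because only one end is possible for $k=2$ and the complement of the axis is connected for $k\ge3$. At nonzero points of the axis, continuity gives $Q_\lambda\ge0$ on the same open ray, and the inequality is strict because all roots are simple. Finally, no section lies in both $R^+$ and $R^-$, since $Q_\lambda-c$ takes negative values for large $c$. This proves \eqref{eq:split}.

Since $R_0=R_0^+\sqcup R_0^-$, the space $\G(\R^k,R)$ splits in the same way up to equivalence. By the symmetry $t\mapsto-t$, it suffices to treat $R^+$. We may assume $Q_\lambda=P_\lambda$, as otherwise $R^+$ is empty.

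Let $O\subset\R^k$ be the open set where $P_\lambda$ has a real root and its largest real root is simple, and let $A=\R^k\sm O$. Over $O$, the fibers of $R^+$ are copies of $\R^m$. Over $A$, they are products of an interval with $S^{m-1}$, and $z\ne0$ on them. Hence $z/|z|$ defines a map of sheaves
$$\G(U,R^+)\longrightarrow\Map(U\cap A,S^{m-1}).$$
It is an equivalence on stalks by Lemma~\ref{lem:submersion}, and so on all open sets. The set $A$ is a cone on the compact semialgebraic set $A_1=A\cap S^{k-1}$. We must therefore show that $S^{m-1}\to\Map(A_1,S^{m-1})$ is an equivalence.

For $\lambda\in O$ with largest root $r$, form $P_\lambda(t+r)/t$. This identifies $O$ with the convex set of monic polynomials of degree $k$ that are positive on $[0,\infty)$. Thus $S^{k-1}\sm A_1\simeq O$ is contractible, and $A_1$ is acyclic by Alexander duality. For $m\ge2$ the sphere $S^{m-1}$ is a simple space, and obstruction theory gives the required equivalence. For $m=1$ it is enough that $A_1$ is connected.
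\end{proof}

\subsection{Indefinite cusps}

\begin{prp}\label{prp:cusp}
At an indefinite cusp, \eqref{eq:restriction} is equivalent to a map $S^{m-1}\to W$ with the following properties. If $m=2$, then $\pi_0W$ is infinite. If $m\ge3$, then the map is $(2m-5)$-connected and not $(2m-4)$-connected. In neither case is it a homology equivalence.
\end{prp}
\begin{proof}
We first identify $W=\G(S^1,R)$. Put $\mu=\min(|v|,|z|)$. The fiber over $\lambda$ is the quotient of
$$\{(t,\mu)\mid\mu\ge0\}\times S^{a-1}\times S^{b-1}$$
in which, along $\mu=0$, the factor $S^{a-1}$ is collapsed where $P_\lambda(t)\ge0$ and the factor $S^{b-1}$ is collapsed where $P_\lambda(t)\le0$. Let $I\subset S^1$ be the closed arc on which all three roots $r_1\le r_2\le r_3$ are real. Over $S^1\sm I$, translating the real root to $0$ trivializes the family, and the fiber is $\R^a\times\R^b$.

Let $M$ be the fiber for $t^3-t$. The compactified half-plane is a square with corners $-1,0,1,\infty$, and opposite sides collapse the same sphere. Therefore $M=N\sm\infty$, where $N=S^a\times S^b$. The sides $[-1,0]$ and $[0,1]$ give the spheres $\mathrm{pt}\times S^b$ and $S^a\times\mathrm{pt}$. Write
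$$N_1=\R^a\times S^b,\qquad N_2=S^a\times\R^b,\qquad N_0=N_1\cap N_2=\R^m$$
for the complements of these spheres and of their union, and put $M_i=N_i\sm\infty$.

For $\lambda\in I$, reparametrize $t$ by the piecewise linear map that sends $-1,0,1$ to $r_1-\mu,r_2,r_3+\mu$ and has slope one outside $[-1,1]$. This defines a proper surjection $I\times M\to E_I$ over $I$. It collapses one of the two spheres to the critical point at each end of $I$, and is injective elsewhere. Proposition~\ref{prp:discretization} applies over $S^1$ by Lemma~\ref{lem:rules}(ii). The terms over the outer arc are contractible, so
$$W\simeq M_1\times^h_MM_2 .$$

Next let $R'\subset R$ be the set where $\mu>0$ or $|t|$ exceeds the modulus of every complex root of $P_\lambda$. The same kind of reparametrization trivializes $R'$ over all of $\R^2$. We have $R'_0=R_0$, and over $I$ the fibers of $R'$ include into $M_0$ by equivalences. Hence \eqref{eq:restriction} is equivalent to the natural map $M_0\to M_1\times^h_MM_2$, where $M_0\simeq S^{m-1}$.

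Suppose $m=2$. Then $\pi_1M$ is free on generators $\alpha,\beta$. Up to conjugacy, $\pi_1M_1=\langle\beta,\alpha\beta\alpha^{-1}\rangle$ and $\pi_1M_2=\langle\alpha,\beta\alpha\beta^{-1}\rangle$, and $\pi_0W$ is the set of their double cosets. Let $\pi_1M$ act on the union of the two coordinate axes in $\Z^2$, with $\alpha$ translating the first axis, $\beta$ translating the second, and each fixing the remaining points. The action is transitive. The second subgroup fixes $(0,2)$, so the double cosets surject onto the orbits of the first. The first fixes $(i,0)$ for every $i\ne0,1$. So $\pi_0W$ is infinite.

Suppose $m\ge3$. Let $F$ and $F_i$ be the homotopy fibers of $M\to N$ and $M_i\to N_i$. They are simply connected by general position. Since $N_0$ and $N_1\times^h_NN_2$ are contractible, our map is $F_0\to F_1\times^h_FF_2$. Excision in the based path space gives
$$\widetilde H_j(F_i)\cong H_{j+1}\big((\R^m,\R^m\sm0)\times\Omega N_i\big)\cong H_{j-m+1}(\Omega N_i),$$
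compatibly with inclusions, and likewise for $F$. Thus $F_0\to F_1$ is $(m+b-3)$-connected and $F_0\to F_2$ is $(m+a-3)$-connected.

Let $F'$ be the homotopy pushout of these two maps, and let $W'=F_1\times^h_{F'}F_2$. By the Blakers--Massey theorem, $F_0\to W'$ is $(3m-7)$-connected, hence $(2m-4)$-connected. On the other hand,
$$H_j(F,F')\cong\widetilde H_{j-m+1}(\Omega S^a\wedge\Omega S^b),$$
which is first nonzero for $j=2m-3$. By the Hurewicz theorem, $F'\to F$ has connectivity exactly $2m-4$. The homotopy fiber of $W'\to W$ is the loop space of that of $F'\to F$. So $W'\to W$, and with it $F_0\to W$, has connectivity exactly $2m-5$. In particular $F_0$ and $W$ are simply connected, and the map is not a homology equivalence.
\end{proof}

\subsection{Fibers of dimension at most one}

For $m\le1$ there are no indefinite cusps, but there are singularities of arbitrary corank. We treat them without normal forms.

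\begin{prp}\label{prp:curves}
If $f$ is generic and $m\le1$, then every critical point is removable.
\end{prp}
\begin{proof}
Let $m=0$. By invariance of domain, a local section has an open image, on which $f$ is injective. This image contains no fold and hence no critical point. So $\G_y(V\sm x)=\G_y(V)$ for every critical point $x$.

Let $m=1$. We argue by descending induction on the dimension of the simplex $\tau\subset\Sigma$ with $x\in\tau^\circ$. If $\dim\tau\ge p-2$, then $\tau^\circ$ contains a fold or a definite cusp, and Lemma~\ref{lem:subcomplex} and Proposition~\ref{prp:definite} apply. Assume $\dim\tau\le p-3$, and put
$$y=f(x),\quad\sigma=f(\tau),\quad U=\st\sigma,\quad V=\st\tau,\quad U^*=U\sm\sigma^\circ,\quad V^*=V_{U^*}.$$

\emph{Step 1: connectivity.} The manifolds $U$ and $V$ are contractible, and $U^*$ and $V^*$ are complements of closed subpolyhedra of codimension at least $3$. By duality, $U^*$ and $V^*$ are connected and $H^1(V^*;\Z/2)=0$.

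The set $\Sigma^*=\Sigma\cap V^*=(\Sigma\cap V)\sm\tau^\circ$ is nonempty and connected as well. Indeed, by transversality $\Sigma$ is locally the product of a Euclidean space with the cone of $j\times(j+1)$ matrices of rank less than $j$, for some $j$. The matrices of rank $j-1$ form a connected dense subset of this cone. Since $\Sigma\cap V$ is connected, its points of rank $p-1$ therefore form a dense connected $(p-1)$-manifold. The closed subset $\tau^\circ$, of dimension at most $p-3$, does not separate it.

\emph{Step 2: the ends of the fibers.} Let $\tau_1,\dots,\tau_l$ be the simplices that properly contain $\tau$ and have image $\sigma$. As fibers have dimension at most one, each $\tau_i$ has one more vertex than $\tau$, and the stars $E_i=\st\tau_i$ are disjoint. They lie in $R$ by Lemma~\ref{lem:subcomplex}. In the coordinates \eqref{eq:coordinates},
$$E_i=\sigma^\circ\times(0,1)\times CK^{\tau_i},$$
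where $u\to x$ at the end $0$ of the interval.

Since $f|_{E_i}$ is a submersion with one-dimensional fibers, the homogeneous map $CK^{\tau_i}\to C\lk\sigma$ is onto and has discrete fibers. It is also injective. For if $w\ne w'$ had the same image, then $(y,\frac12,\epsilon w)$ and $(y,\frac12,\epsilon w')$ would lie in different components of a fiber of $E_i$, although for small $\epsilon$ both lie in one submersion chart. Being proper, the map is a homeomorphism.

Thus $E_i\cong U\times(0,1)$ over $U$. The tail $U\times[\frac12,1)$ is closed in $V$, and the set $V^0=V\sm\bigcup E_i=\{u=x\}$ is proper over $U$.

Using orientations of $U$ and $V$, choose a complete nowhere vanishing vector field on $V\cap R$ tangent to the fibers. On each $E_i$ it points everywhere outward (toward $1$) or everywhere inward. Let $R^i$ be the union of the orbits over $U^*$ that meet $E_i$. These orbits are not compact, so flowing from $U^*\times\{\frac12\}$ gives a continuous bijection $U^*\times\R\to R^i$. By invariance of domain, $R^i$ is open and this map is a homeomorphism. In particular, $\G(U^*,R^i)$ is contractible.

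\emph{Step 3: every section belongs to exactly one end.} We claim that
\begin{equation}\label{eq:ends}
\G(U^*,V\cap R)=\bigsqcup_i\G(U^*,R^i).
\end{equation}
Let $s$ be a $k$-simplex of the left side. The points $(d,s(d,y'))$ form a closed connected hypersurface $H\subset\Delta^k\times V^*$, which the flow makes locally flat and cooriented. By Step~1, $H$ separates $\Delta^k\times V^*$ into a forward and a backward side, and $\Delta^k\times\Sigma^*$ lies on one of them. Reversing the flow if necessary, assume that it lies on the backward side.

A forward half-orbit from $H$ cannot return to $H$, since it would have to arrive from the backward side. So it is a ray in a fiber of $V\cap R$ that does not accumulate on $\Sigma$. It is therefore proper in $V$. It eventually leaves the compact fiber of $V^0$, and runs out along an $E_i$ on which the flow is outward. The sets $R^i$ with outward flow are open and disjoint, and $\Delta^k\times U^*$ is connected. Hence $s$ maps into one of them.

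If $s$ mapped into both $R^i$ and $R^j$ with $i\ne j$, then $R^i=R^j$. This set would be the union of the two closed tails over $U^*$ and of the compact orbit segments joining them, which vary continuously. It would be open and closed in $V^*$ and would miss $\Sigma^*$, contrary to Step~1. This proves \eqref{eq:ends}.

\emph{Step 4: conclusion.} The critical points of $V^*$ lie in simplices larger than $\tau$, so they are removable by induction. By \eqref{eq:ends} and Lemma~\ref{lem:removal}(ii), the composite
$$\bigsqcup_i\G(U,E_i)\longrightarrow\G(U,V)\longrightarrow\G(U^*,V)$$
is an equivalence. The second map is an equivalence by Lemma~\ref{lem:extension}, so the first is too. By Lemma~\ref{lem:star}, so is
$$\G_y(V\sm x)=\bigsqcup_i\G_y(E_i)\longrightarrow\G_y(V).$$
Shrinking the coordinate $u$ linearly toward $x$ maps $V$ homeomorphically, over $U$, onto open sets whose fibers over $y$ form a basis at $x$. Hence $x$ is removable.
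\end{proof}

\subsection{Computation from the fibers}

We can now assemble the local results. By Lemma~\ref{lem:removal}(i), applied with stars as neighborhoods, $Z_\sigma$ is obtained from $R_y$, for $y\in\sigma^\circ$, as follows. For each critical point $x\in\tau^\circ$ over $y$, one attaches $\G f^\tau$ along the link of $x$ in $X_y$. The next theorem says when these attachments can be ignored.

\begin{thm}\label{thm:generic}
Let $f$ be generic, with a triangulation $K\to L$. Then $R_y\simeq R_\sigma$ for $y\in\sigma^\circ$, and $\G(Y,R)\to\holim_\sigma R_\sigma$ is an equivalence. The following conditions are equivalent:
\begin{enumerate}
\item $f$ has no indefinite cusp;
\item every critical point of $f$ is removable;
\item $\G(U,R)\to\G(U,X)$ is an equivalence for every open $U\subset Y$.
\end{enumerate}
If $f$ has only folds and cusps and $m\ge3$, then $\G(Y,R)\to\G f$ is $(2n-3p-3)$-connected, and $\G_y(R)\to\G_y(X)$ has connectivity exactly $2m-5$ whenever $X_y$ contains an indefinite cusp.
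\end{thm}
\begin{proof}
By Lemmas~\ref{lem:subcomplex} and~\ref{lem:star}, Proposition~\ref{prp:discretization} applies and gives the first statement.

That (i) implies (ii) is Proposition~\ref{prp:curves} for $m\le1$. For $m\ge2$ it follows from Lemma~\ref{lem:adjacent} and Proposition~\ref{prp:definite}. That (ii) implies (iii) is Lemma~\ref{lem:removal}(ii). Suppose that $X_y$ contains an indefinite cusp. By Lemmas~\ref{lem:removal}(i) and~\ref{lem:homogeneous} and excision, $H_*(\G_y(X),\G_y(R))$ has the direct summand $H_*(W,S^{m-1})$. This is nonzero by Proposition~\ref{prp:cusp}, so (iii) fails.

In the last statement, the same pushout shows that $\G_y(R)\to\G_y(X)$ is always $(2m-5)$-connected. It is an equivalence if $X_y$ contains no indefinite cusp, and otherwise it has nonzero relative homology in degree $2m-4$. An open simplex of dimension greater than $p-2$ contains a point that is not the image of a cusp. By Lemma~\ref{lem:star}, the map $\G(\st\sigma,R)\to Z_\sigma$ is therefore an equivalence for $\dim\sigma>p-2$, and is $(2m-5)$-connected for all $\sigma$. Induction over skeleta shows that the map of homotopy limits has connectivity at least $2m-5-(p-2)=2n-3p-3$.
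\end{proof}

\begin{rmk}\label{rmk:tower}
Let $\G^{(j)}$ be the homotopy limit of the $Z_\sigma$ with $\dim\sigma\le j$. Then $\G^{(j)}\to\G^{(j-1)}$ is a fibration whose nonempty fibers are equivalent to $\prod_{\dim\sigma=j}\Omega^jZ_\sigma$. Each nonempty fiber of $\pi_0\G^{(j)}\to\pi_0\G^{(j-1)}$ is thus the orbit set of an action of $\pi_1\G^{(j-1)}$ on $\prod\pi_j(Z_\sigma)$. The last stage involves $\pi_{\dim Y}$, as anticipated in \cite[Rmk.~1.3]{CF}. Without indefinite cusps, $Z_\sigma$ may be replaced by $R_\sigma$ throughout.
\end{rmk}

We finish with one-dimensional bases. Either $Y=S^1$ and $B=\partial X$, or, as in \cite{CF}, $Y=[0,1]$ and $X$ is a compact cobordism of manifolds with boundary, with $\partial X=X_0\cup B\cup X_1$. In both cases put $R=X\sm(\Sigma\cup B)$.

\begin{thm}\label{thm:curve}
Suppose that the critical points of $f$ are interior and nondegenerate, and that $f|_B$ has finitely many critical values, none in $\partial Y$. Triangulate $Y$ with vertices $t_i$ that include the critical values of $f$ and $f|_B$. Then \eqref{eq:zigzag} holds.

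Denote the zigzag in \eqref{eq:zigzag} by $ZR$. The map $\pi_0\G f\to\varprojlim\pi_0(ZR)$ is onto. For a section $\mathfrak b$ of $f|_R$, its fiber through $\mathfrak b$ is the orbit set of $\prod_i\pi_1(R_{t_i})$ acting on $\prod_i\pi_1(R_{[t_i,t_{i+1}]})$ by $(g_i)\cdot(\eta_i)=(g_i\eta_ig_{i+1}^{-1})$. For $k\ge1$ there is an exact sequence
$$1\to\varprojlim{}^{1}\,\pi_{k+1}(ZR)\to\pi_k(\G f,\mathfrak b)\to\varprojlim\pi_k(ZR)\to1 .$$
Here basepoints are taken along $\mathfrak b$, and the left term is the cokernel of the difference map $\prod_i\pi_{k+1}(R_{t_i})\to\prod_i\pi_{k+1}(R_{[t_i,t_{i+1}]})$.
\end{thm}
\begin{proof}
By Ehresmann's theorem, $(X,B)$ is a trivial bundle over each open edge and near $\partial Y$. At an endpoint $y$ this gives $\G_y(X)\simeq\G_y(R)\simeq R_y$ directly, so the proofs of Lemma~\ref{lem:removal}(ii) and Proposition~\ref{prp:discretization} apply to the interval as well. The critical points are folds, so $\G f\simeq\G(Y,R)$. Triviality and Lemma~\ref{lem:rules}(ii) give the hypotheses of Proposition~\ref{prp:discretization}, and \eqref{eq:zigzag} follows.

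The homotopy limit fibers over $\prod_iR_{t_i}$, and each fiber is a product of spaces of paths with fixed endpoints in the $R_{[t_i,t_{i+1}]}$. The remaining statements are the exact homotopy sequence of this fibration.
\end{proof}

\begin{rmk}
For a tame function this recovers \cite[Thm.~1.1]{CF}. Over an interval containing one critical value $t$, the flow of \cite[Lem.~2.6]{CF} deforms every section to a flow line. So $R_t$ is equivalent to the regular fiber at which the flow starts, and its map to the other neighboring fiber is the one induced by the flow. Hence $\G f$ is the homotopy limit of the zigzag of regular fibers in \cite{CF}.
\end{rmk}

\section{Application: Evasion with one or several parameters}\label{sec:evasion}

Let $Y$ parametrize the states of a sensor network in a bounded domain of $\R^d$. Assume that the closure $X\subset\R^d\times Y$ of the uncovered region is a compact submanifold of codimension $0$. The projection $f:X\to Y$ is then a submersion, and $R$ is the open uncovered region. For $Y=[0,1]$, the space $\mathcal E=\G f$ is the space of evasion paths in the smoothed problem of \cite{CF}. In general, a point of $\mathcal E$ is a hiding place that depends continuously on the state. For example, $Y$ is a torus if several periodic patrols move independently.

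\subsection{Prior work}
Necessary homological conditions for the existence of an evasion path were found by de Silva and Ghrist \cite{dSG} and by Adams and Carlsson \cite{AC}. Ghrist and Krishnan \cite{GK} gave a necessary and sufficient condition under a connectivity assumption. The components of $\mathcal E$ were computed in \cite{CF,CFM}. All of these results concern a single time parameter.

\subsection{The homotopy type of the space of evasions}

\begin{cor}
Suppose that $f$ is as in Theorem~\ref{thm:curve}, or that $Y$ is closed and $f$ is triangulable. The latter holds whenever $f|_{\partial X}$ lies in a certain open dense subset of $C^\infty(\partial X,Y)$. Then $\mathcal E\simeq\holim_\sigma R_\sigma$. If $d=2$, every component of $\mathcal E$ is aspherical, and its fundamental group is $\varprojlim_\sigma\pi_1(R_\sigma)$, with basepoints along a section in that component.
\end{cor}
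\begin{proof}
The claim about triangulability was shown in the proof of Proposition~\ref{prp:generic}. A triangulable submersion is generic, so the equivalence follows from Theorems~\ref{thm:generic} and~\ref{thm:curve}. If $d=2$, each $R_\sigma$ is equivalent to an open subset of the plane, so its higher homotopy groups vanish. In the tower of Remark~\ref{rmk:tower}, the fibers are then empty or contractible for $j\ge2$ and homotopically discrete for $j=1$. The exact homotopy sequence gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~Adams and G.~Carlsson, \emph{Evasion paths in mobile sensor networks}, Int. J. Robotics Res. \textbf{34} (2015), 90--104.

\bibitem{Bo} J.~M. Boardman, \emph{Singularities of differentiable maps}, Publ. Math. IH\'ES \textbf{33} (1967), 21--57.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

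\bibitem{CF} G.~Carlsson and B.~Filippenko, \emph{The space of sections of a smooth function}, arXiv:2006.12023.

\bibitem{CFM} G.~Carlsson, B.~Filippenko, and W.~Mackey, \emph{Evasion paths by homotopy limits}, arXiv:2211.05856.

\bibitem{dSG} V.~de Silva and R.~Ghrist, \emph{Coordinate-free coverage in sensor networks with controlled boundaries via homology}, Int. J. Robotics Res. \textbf{25} (2006), 1205--1222.

\bibitem{DW} S.~Douteau and L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.

\bibitem{GK} R.~Ghrist and S.~Krishnan, \emph{Positive Alexander duality for pursuit and evasion}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 308--327.

\bibitem{GWPL} C.~G. Gibson, K.~Wirthm\"uller, A.~A. du Plessis, and E.~J.~N. Looijenga, \emph{Topological stability of smooth mappings}, Lecture Notes in Math. 552, Springer, 1976.

\bibitem{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

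\bibitem{HP} J.~A. Hillman and R.~Pedrotti, \emph{On sections of Lefschetz fibrations and bundles over 2-complexes}, arXiv:2604.10943.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mo} B.~Morin, \emph{Formes canoniques des singularit\'es d'une application diff\'erentiable}, C. R. Acad. Sci. Paris \textbf{260} (1965), 5662--5665 and 6503--6506.

\bibitem{Se} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem{Sh} M.~Shiota, \emph{Thom's conjecture on triangulations of maps}, Topology \textbf{39} (2000), 383--399.

\bibitem{Tr} P.~Trygsland, \emph{Combinatorial models for topological Reeb spaces}, arXiv:2109.05474.

\bibitem{VHT} M.~Vaupel, E.~Hermansen, and P.~Trygsland, \emph{Section complexes of simplicial height functions}, arXiv:2201.12617.

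\bibitem{Ve} A.~Verona, \emph{Stratified mappings---structure and triangulability}, Lecture Notes in Math. 1102, Springer, 1984.

\end{thebibliography}
\end{document}
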